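\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\iso}{\cong}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cat}{\mathcal{A}}
\newcommand{\beil}{\mathcal{C}}
\newcommand{\fam}{\mathcal{N}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\gldim}{gl.dim}
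\DeclareMathOperator{\repdim}{rep.dim}

\begin{document}

\title[Representation dimension and Loewy length]{Algebras whose representation dimension is nearly twice the Loewy length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10 (Primary); 16E10, 16G60, 18G80 (Secondary)}

\begin{abstract}
Let $A$ be a finite-dimensional algebra of Loewy length $\ell$. We show that the inequality $\repdim A \leq \ell+1$ for Auslander's representation dimension fails for every $\ell \geq 3$ and over every field. More precisely, each integer from $\ell+2$ to $2\ell-1$ is the representation dimension of an explicit algebra of Loewy length $\ell$. The smallest of these algebras has radical cube zero and representation dimension five. We also construct local algebras of Loewy length $\ell$ and representation dimension at least $2\ell-1$.
\end{abstract}

\maketitle

\tableofcontents

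\section*{Introduction}

Let $A$ be a finite-dimensional algebra of Loewy length $\ell$. Its representation dimension, introduced by Auslander in \cite{auslander}, is the least global dimension of the endomorphism algebra of a generator-cogenerator. This paper concerns the question of whether
\begin{equation}
\repdim A \leq \ell+1 \tag{$*$} \label{eq:question}
\end{equation}
holds for all $A$. We show that it does not. For every $\ell \geq 3$ and every field we construct an algebra of Loewy length $\ell$ with representation dimension exactly $2\ell-1$ (Theorem \ref{thm:main}). Sections 1--3 set up general methods for bounding the representation dimension from below and from above. Sections 4 and 5 apply them to our examples and to some closely related local and self-injective algebras.

Auslander used the radical series to prove that $\repdim A \leq \ell$ when $A$ is self-injective. Iyama later showed that the representation dimension of any algebra is finite \cite{iyama}, with a bound given by the length of $A \oplus DA$. The inequality \eqref{eq:question} is known for some further classes of algebras, as recorded in Ringel's survey \cite{ringel-survey}. It is an equality for tensor products of representation-infinite path algebras of bipartite quivers \cite{ringel-survey}. As far as we know, no algebra violating it has appeared in the literature.

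The first algebras of large representation dimension were found by Rouquier \cite{rouquier-ext}. Krause and Kussin gave a geometric version of his argument for Beilinson algebras \cite{krause-kussin}, and Oppermann developed a general method for proving lower bounds \cite{oppermann}. All of these bounds measure how many steps are needed to build arbitrary $A$-modules, or complexes of them, out of a fixed module. The radical series does this in $\ell$ steps, so none of them can contradict \eqref{eq:question}. We apply the argument of Rouquier and Krause--Kussin to $\End_A(A \oplus DA)$ instead of $A$. A long Beilinson algebra can be placed inside this endomorphism algebra, with half of its vertices at projective modules and half at injective modules. The two halves add up there, but they do not add up in the Loewy length of $A$.

Our lower bound turns out to be exact for these examples, as we show using Iyama's method in the form given by Ringel \cite{ringel-iyama}. One consequence is that passing from an algebra $\Theta$ to $e\Theta e$ can raise the representation dimension by an arbitrary amount, even when $\Theta$ is self-injective. We do not determine the largest representation dimension which occurs in Loewy length $\ell$. Proposition \ref{prop:limit} shows that a different method would be needed to go beyond $2\ell+1$.

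\section{Representation dimension}

We fix an arbitrary field $K$ and write $D=\Hom_K(-,K)$. Algebras are finite-dimensional over $K$, and modules are finite-dimensional right modules. We write $\add M$ for the category of direct summands of finite direct sums of copies of $M$. The Loewy length of an algebra with Jacobson radical $J$ is the least $\ell$ such that $J^\ell=0$.

We identify a $K$-linear category $\cat$ having finitely many objects and finite-dimensional $\Hom$-spaces with the algebra $A=\bigoplus_{u,v} \cat(u,v)$, so that $e_vAe_u=\cat(u,v)$. An $A$-module $X$ is then a contravariant functor with $X(v)=Xe_v$. When each $\cat(v,v)=K$ and distinct objects are non-isomorphic, the indecomposable projective and injective modules are
\begin{align*}
P(v)& =e_vA=\cat(-,v), & I(v)& =D(Ae_v)=D\cat(v,-),
\end{align*}
and we write $L(v)$ for the corresponding simple module.

\begin{defn}
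An $A$-module $M$ is a generator-cogenerator if $A \oplus DA \in \add M$. For a non-semisimple algebra $A$, the representation dimension $\repdim A$ is the minimum of $\gldim \End_A(M)$ over all generator-cogenerators $M$.
\end{defn}

The following standard lemma goes back to Auslander.

\begin{lem}[{\cite[4.3]{ringel-survey}}]
\label{lem:auslander}
Let $M$ be a generator-cogenerator with $\gldim \End_A(M) \leq n+2$, where $n \geq 0$. Then every $A$-module $X$ has an exact sequence
\begin{equation*}
0 \rightarrow M_n \rightarrow \dotsb \rightarrow M_0 \rightarrow X \rightarrow 0
\end{equation*}
with each $M_i \in \add M$, which remains exact after applying $\Hom_A(M,-)$.
\end{lem}

\begin{exam}
\label{exam:radical}
Suppose $A$ has Loewy length $\ell$, and let $M=\bigoplus_{i=1}^{\ell} A/J^i$. Auslander proved that $\gldim \End_A(M) \leq \ell$ \cite{auslander}. If $A$ is self-injective then $M$ is a generator-cogenerator, so $\repdim A \leq \ell$.

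For any $A$, if a module $X$ is annihilated by $J^i$ then the kernel of its projective cover over $A/J^i$ is annihilated by $J^{i-1}$. So every module has an exact resolution of length at most $\ell-1$ with terms in $\add M$. A counterexample to \eqref{eq:question} must therefore rely on the final clause of Lemma \ref{lem:auslander}.
\end{exam}

\section{Beilinson algebras}

Let $d \geq 1$ and let $S=K[x_0,\dotsc,x_d]$. We write $S_m$ for the space of homogeneous polynomials of degree $m$, with $S_m=0$ for $m<0$.

\begin{defn}
The Beilinson category $\beil_d$ has objects $0,1,\dotsc,d$ and morphisms $\beil_d(i,j)=S_{j-i}$, with composition given by multiplication.
\end{defn}

By a point we will always mean a closed point $z$ of the affine chart $x_0 \neq 0$ of $\PP^d_K$. Its residue field $\kappa(z)$ is a finite extension of $K$. For $f \in S_m$ we write $f(z) \in \kappa(z)$ for the value of $f/x_0^m$ at $z$.

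\begin{defn}
The point module $Q_z$ is the $\beil_d$-module with $Q_z(i)=\kappa(z)$ for all $i$, on which each morphism $f$ acts as multiplication by $f(z)$.
\end{defn}

Beilinson's theorem \cite{beilinson} states that
\begin{equation}
\mathbf{R}\Hom\Bigl(\bigoplus_{i=0}^d \OO(i),-\Bigr):D^b(\coh \PP^d_K) \longrightarrow D^b(\modu \beil_d) \label{eq:beilinson}
\end{equation}
is an equivalence of triangulated categories. It sends the skyscraper sheaf at $z$ to $Q_z$.

For an object $N$ of a triangulated category, let $\langle N \rangle_1$ consist of the direct summands of finite direct sums of shifts of $N$. Inductively, let $\langle N \rangle_m$ consist of the direct summands of extensions of an object of $\langle N \rangle_{m-1}$ and an object of $\langle N \rangle_1$. In a bounded derived category of modules, $\langle N \rangle_m$ contains every module with a resolution of length $m-1$ by modules in $\add N$. It also contains every module having a filtration with $m$ layers in $\add N$.

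The next lemma is the geometric argument of \cite{rouquier-dim} and \cite[\S 4]{krause-kussin}.

\begin{lem}
\label{lem:points}
For every $\beil_d$-module $N$ there is a point $z$ such that $Q_z \notin \langle N \rangle_d$.
\end{lem}

\begin{proof}
Let $F$ be a bounded complex of coherent sheaves corresponding to $N$ under \eqref{eq:beilinson}. Its cohomology sheaves are free on a dense open set, and we choose $z$ in this set. Let $R$ be the local ring at $z$. The stalk $F_z$ has free cohomology, so it lies in $\langle R \rangle_1 \subseteq D^b(\modu R)$.

Taking stalks is an exact functor, so $Q_z \in \langle N \rangle_d$ would imply $\kappa(z) \in \langle R \rangle_d$. However $\kappa(z)$ has projective dimension $d$ over $R$, and a module of projective dimension at least $d$ does not lie in $\langle R \rangle_d$ \cite[\S 2]{krause-kussin}.
\end{proof}

\section{Bounding the representation dimension}

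\subsection{Lower bounds}

Let $A$ be an algebra and $T:\beil_d \rightarrow \modu A$ a $K$-linear functor. For each $A$-module $X$, the spaces $\Hom_A(T(i),X)$ form a $\beil_d$-module, which we denote by $T^*X$.

\begin{thm}
\label{thm:lower}
Suppose $T(i) \in \add(A \oplus DA)$ for all $i$. Suppose also that for every point $z$ there is an $A$-module $X_z$ such that $Q_z$ is a direct summand of $T^*X_z$. Then $\repdim A \geq d+2$.
\end{thm}

\begin{proof}
Assume that $M$ is a generator-cogenerator with $\gldim \End_A(M) \leq d+1$. Choose $z$ as in Lemma \ref{lem:points} for the module $N=T^*M$, and apply Lemma \ref{lem:auslander} to $X_z$ with $n=d-1$. Each $T(i)$ lies in $\add M$, so the resulting sequence
\begin{equation*}
0 \rightarrow T^*M_{d-1} \rightarrow \dotsb \rightarrow T^*M_0 \rightarrow T^*X_z \rightarrow 0
\end{equation*}
is exact. Each $T^*M_i$ lies in $\add N$. Thus $T^*X_z \in \langle N \rangle_d$, and hence $Q_z \in \langle N \rangle_d$, contrary to the choice of $z$.
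\end{proof}

The functor $T$ is not required to be full, or injective on objects. Even so, the Loewy length limits what the theorem can give.

\begin{prop}
\label{prop:limit}
If $A$ has Loewy length $\ell$, then $\End_A(A \oplus DA)$ has Loewy length at most $2\ell$. Consequently the hypotheses of Theorem \ref{thm:lower} imply that $d+2 \leq 2\ell+1$.
\end{prop}

\begin{proof}
Consider a composite of $2\ell$ non-isomorphisms between indecomposable modules, each of which is projective or injective. Among the $2\ell+1$ modules involved, either $\ell+1$ are projective or $\ell+1$ are injective. So some part of the composite is a product of $\ell$ radical maps in $\add A$ or in $\add DA$. These two categories are equivalent, and such a product vanishes because $J^\ell=0$. This proves the first claim.

It follows that $\Hom_A(-,X)$, viewed as a module over $\add(A \oplus DA)$, has a filtration with $2\ell$ semisimple layers. Let $N$ be the restriction along $T$ of the direct sum of the simple modules over this category. Then $T^*X \in \langle N \rangle_{2\ell}$ for all $X$, so Lemma \ref{lem:points} gives $2\ell>d$.
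\end{proof}

\subsection{Upper bounds}

For upper bounds we use the mechanism behind Iyama's finiteness theorem \cite{iyama}. The formulation and proof below follow Ringel's treatment by strongly quasi-hereditary algebras \cite{ringel-iyama}.

\begin{lem}
\label{lem:upper}
Let $\fam$ be a finite set of pairwise non-isomorphic indecomposable $A$-modules with direct sum $M$, and let $\lambda:\fam \rightarrow \{1,\dotsc,n\}$ be a function. Suppose each $N \in \fam$ has a proper submodule $\alpha N$ such that
\begin{enumerate}[label=(\roman*)]
\item $\alpha N$ is a direct sum of modules $N'' \in \fam$ with $\lambda(N'')>\lambda(N)$,

\item every non-isomorphism $N' \rightarrow N$ with $N' \in \fam$ and $\lambda(N') \geq \lambda(N)$ has image in $\alpha N$.
\end{enumerate}
Then $\gldim \End_A(M) \leq n$.
\end{lem}

\begin{proof}
Let $\Sigma_N$ be the simple head of the projective $\End_A(M)$-module $\Hom_A(M,N)$, and let
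\begin{equation*}
\Delta_N=\Hom_A(M,N)/\Hom_A(M,\alpha N).
\end{equation*}
This module is non-zero with head $\Sigma_N$, and $\pd \Delta_N \leq 1$ by (i). By (ii), every composition factor of $\rad \Delta_N$ has the form $\Sigma_{N'}$ with $\lambda(N')<\lambda(N)$. Induction on $\lambda(N)$ now gives $\pd \Sigma_N \leq \lambda(N) \leq n$.
\end{proof}

\section{Folded Beilinson algebras}

\subsection{Notation}

Fix integers $r,s \geq 1$ and put $d=r+s+1$. We divide the objects of $\beil_d$ into three intervals
\begin{align*}
H& =\{0,1\}, & B& =\{2,\dotsc,r+1\}, & C& =\{r+2,\dotsc,d\}.
\end{align*}
Let $\bar{B}=\{\bar{b} \mid b \in B\}$ be a disjoint copy of $B$. For $f \in S_m$ and $\varphi \in DS_n$, the contraction $f \cdot \varphi \in DS_{n-m}$ is defined by $(f \cdot \varphi)(g)=\varphi(fg)$. This makes $\bigoplus_n DS_n$ an $S$-module. For $m,n \geq 0$, both the multiplication map $S_m \otimes S_n \rightarrow S_{m+n}$ and the contraction map $S_m \otimes DS_n \rightarrow DS_{n-m}$ are surjective.

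\begin{defn}
The category $\cat_{r,s}=\cat$ has objects $\bar{B} \cup H \cup C$ and morphisms
\begin{align*}
\cat(i,j)& =S_{j-i} & & \text{for $i,j \in H \cup C$,} \\
\cat(\bar{b},\bar{c})& =S_{c-b} & & \text{for $b,c \in B$,} \\
\cat(\bar{b},h)& =DS_{b-h} & & \text{for $b \in B$, $h \in H$.}
\end{align*}
All other morphism spaces are zero. Composition is given by multiplication or contraction, except that every composite from $\bar{B}$ to $C$ is zero. We write $A_{r,s}$ for the corresponding algebra.
\end{defn}

To check associativity, note that a chain of non-zero morphisms either runs from $\bar{B}$ to $C$, in which case both bracketings are zero, or stays within one of $\bar{B} \cup H$ and $H \cup C$. In the latter case associativity follows from the $S$-module axioms and the commutativity of $S$.

Thus $\cat$ is obtained from $\beil_d$ by moving the interval $B$ to the other side of $H$, as in the repetitive category of Hughes and Waschb\"usch \cite{hughes-waschbusch}. We order its objects by
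\begin{equation*}
\bar{2} \prec \bar{3} \prec \dotsb \prec \overline{r+1} \prec 0 \prec 1 \prec r+2 \prec \dotsb \prec d.
\end{equation*}
If $\cat(u,v) \neq 0$ then $u \preceq v$. The radical $J$ of $A_{r,s}$ is therefore spanned by the morphisms between distinct objects.

\subsection{The result}

\begin{thm}
\label{thm:main}
The algebra $A_{r,s}$ has Loewy length $\max(r,s)+2$, and
\begin{equation*}
\repdim A_{r,s}=r+s+3.
\end{equation*}
In particular, over any field and for any $\ell \geq 3$, every integer $n$ with $\ell+2 \leq n \leq 2\ell-1$ is the representation dimension of an algebra of Loewy length $\ell$.
\end{thm}

The last statement follows by taking $r=\ell-2$ and $s=n-\ell-1$.

\begin{exam}
Let $r=s=1$, so that $S=K[x_0,x_1,x_2,x_3]$. The category $\cat$ is generated by
\begin{equation*}
\bar{2} \xrightarrow{\ DS_2\ } 0 \xrightarrow{\ S_1\ } 1 \xrightarrow{\ S_2\ } 3,
\end{equation*}
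with $\cat(\bar{2},1)=DS_1$, $\cat(0,3)=S_3$ and $\cat(\bar{2},3)=0$. So $A_{1,1}$ has dimension $52$, radical cube zero, and representation dimension $5$.
\end{exam}

We prove Theorem \ref{thm:main} over the next three subsections, writing $A=A_{r,s}$. The Loewy length can be dealt with at once. A non-zero composite of $m$ morphisms between distinct objects passes through $m+1$ objects, all in $\bar{B} \cup H$ or all in $H \cup C$. These sets have $r+2$ and $s+2$ elements. Conversely, there is a non-zero composite passing through every object of either set. It is obtained by using powers of $x_0$ throughout, except that for the step $\overline{r+1} \rightarrow 0$ we use the functional dual to the monomial $x_0^{r+1}$.

\subsection{Projective and injective modules}

For $0 \leq i \leq d$ define
\begin{equation*}
W_i=\begin{cases}
P(i) & \text{if $i \in H \cup C$,} \\
I(\bar{\imath}) & \text{if $i \in B$.}
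\end{cases}
\end{equation*}
The values of the indecomposable projective and injective modules are as follows.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ccc}
& & \text{at $\bar{c} \in \bar{B}$} & \text{at $h \in H$} & \text{at $j \in C$} \\
\hline
W_i & (i \in H \cup B) & DS_{c-i} & S_{i-h} & 0 \\
W_i & (i \in C) & 0 & S_{i-h} & S_{i-j} \\
P(\bar{b}) & (b \in B) & S_{b-c} & 0 & 0 \\
I(i) & (i \in H \cup C) & 0 & DS_{h-i} & DS_{j-i}
\end{array}
\end{equation*}
Polynomials act by multiplication or contraction. In the first row, a morphism $\varphi \in \cat(\bar{c},h)$ sends $g \in S_{i-h}$ to $g \cdot \varphi \in DS_{c-i}$. The important feature is that $W_i(h)=S_{i-h}$ for every $i$, whether $W_i$ is projective or injective.

For $f \in S_{j-i}$ with $0 \leq i \leq j \leq d$, we define $T(f):W_i \rightarrow W_j$ as follows. If $i$ and $j$ are both in $H \cup B$ or both in $C$, then $T(f)$ is multiplication or contraction by $f$ at every object. If $i \in H \cup B$ and $j \in C$, then $T(f)$ is multiplication by $f$ on $H$ and zero elsewhere.

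\begin{lem}
\label{lem:functor}
Together with $T(i)=W_i$, these maps define a $K$-linear functor $T:\beil_d \rightarrow \add(A \oplus DA)$.
\end{lem}

\begin{proof}
In the first case $T(f)$ is a homomorphism because $S$ is commutative. In the second case it commutes with $\cat(0,1)$ for the same reason. It commutes with all other morphisms because $W_j$ vanishes on $\bar{B}$ and $W_i$ vanishes on $C$.

The equation $T(g)T(f)=T(gf)$ is clear on $H$. On $\bar{B}$ it is clear if the target of $g$ is in $H \cup B$, and otherwise both sides are zero. On $C$ it is clear if the source of $f$ is in $C$, and otherwise both sides are zero.
\end{proof}

\subsection{The lower bound}

For a point $z$, let $X_z$ be the $A$-module which agrees with $Q_z$ on $H \cup C$ and is zero on $\bar{B}$.

\begin{lem}
\label{lem:unfold}
There is an isomorphism $T^*X_z \iso Q_z$.
\end{lem}

\begin{proof}
Let $\varepsilon_i:W_i \rightarrow X_z$ be evaluation at $z$ on $H \cup C$, and zero on $\bar{B}$. This is a homomorphism, and $\varepsilon_j T(f)=f(z)\varepsilon_i$ for $f \in S_{j-i}$. The maps
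\begin{equation*}
\kappa(z) \longrightarrow \Hom_A(W_i,X_z), \qquad t \longmapsto t\varepsilon_i
\end{equation*}
therefore define an injective homomorphism $Q_z \rightarrow T^*X_z$. It is surjective at $i \in H \cup C$, since then $\Hom_A(W_i,X_z)=X_z(i)=\kappa(z)$.

Suppose $i \in B$. A homomorphism $W_i \rightarrow X_z$ consists of linear maps $\mu_0:S_i \rightarrow \kappa(z)$ and $\mu_1:S_{i-1} \rightarrow \kappa(z)$ such that $\mu_0(x_k g)=x_k(z)\mu_1(g)$ for all $k$ and all $g \in S_{i-1}$. Taking $k=0$ gives $\mu_1(g)=\mu_0(x_0g)$, and so $\mu_0(x_kg)=x_k(z)\mu_0(x_0g)$. By replacing one variable at a time we see that $\mu_0(f)=f(z)\mu_0(x_0^i)$ for every monomial $f$. Hence the homomorphism is $\mu_0(x_0^i)\varepsilon_i$.
\end{proof}

Lemmas \ref{lem:functor} and \ref{lem:unfold} verify the hypotheses of Theorem \ref{thm:lower}, so $\repdim A \geq d+2=r+s+3$.

\subsection{The upper bound}

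For a module $Y$ and an object $v$, let $Y_{\preceq v}$ be the submodule which agrees with $Y$ at all $u \preceq v$ and is zero elsewhere. Put $\hat{\imath}=i$ for $i \in H$ and $\hat{\imath}=i-r$ for $i \in C$. To each object $v$ we attach a list $\fam_v$ of modules, together with values of $\lambda$.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|lll}
v & \text{module} & \text{range} & \lambda \\
\hline
a \in C & (W_j)_{\preceq a} & a \leq j \leq d & j-a+1 \\
& I(i)_{\preceq a} & i \in H \cup C,\ i \leq a & d-a+2+\hat{\imath} \\
\hline
1 & (W_j)_{\preceq 1} & 1 \leq j \leq d & j \\
& I(i)_{\preceq 1} & i \in H & d+1+i \\
\hline
0 & (W_j)_{\preceq 0} & 0 \leq j \leq r+1 & j+1 \\
& L(0) & & d+2 \\
\hline
\bar{c} \ \ (c \geq 3) & P(\bar{b})_{\preceq \bar{c}} & c \leq b \leq r+1 & b-c+1 \\
& (W_j)_{\preceq \bar{c}} & 0 \leq j \leq c & j+r+3-c \\
\hline
\bar{2} & L(\bar{2}) & & d+2
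\end{array}
\end{equation*}
Read in the order given, with increasing indices, each list has strictly increasing values of $\lambda$ and ends with the simple module $L(v)$. All values of $\lambda$ lie between $1$ and $d+2$. By surjectivity of multiplication and contraction, every $N \in \fam_v$ is generated by $N(v) \neq 0$.

To compute homomorphisms within a list we need only look at two objects. Fix $m \geq 1$, and consider the following pairs of vector spaces, with $S_m$ mapping the first space to the second:
\begin{align*}
E_p& =(S_p,S_{p+m}) \quad (p \geq 0), & F_p& =(DS_p,DS_{p-m}) \quad (m \leq p \leq d).
\end{align*}
A morphism of such pairs is a pair of linear maps $(\theta,\theta')$ commuting with the action of $S_m$.

\begin{lem}
\label{lem:pairs}
\hfill
\begin{enumerate}[label=(\roman*)]
\item Every morphism $E_p \rightarrow E_q$ is multiplication by an element of $S_{q-p}$.

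\item Every morphism $F_p \rightarrow F_q$ is contraction by an element of $S_{p-q}$.

\item Every morphism $F_p \rightarrow E_q$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), we have $\theta'(wf)=w\theta(f)$ for $w \in S_m$ and $f \in S_p$. If $g \in S_{p-1}$, then computing $\theta'(x_0^{m-1}x_kx_lg)$ in two ways gives $x_l\theta(x_kg)=x_k\theta(x_lg)$. So the rational function $u=\theta(f)/f$ is the same for all monomials $f \in S_p$. Both $ux_0^p$ and $ux_1^p$ are polynomials, so $u \in S_{q-p}$. Since $S_mS_p=S_{p+m}$, the map $\theta'$ is also multiplication by $u$.

For (ii), apply (i) to the transposed morphism $E_{q-m} \rightarrow E_{p-m}$.

For (iii), a monomial of degree $p \leq d$ omits one of the $d+1$ variables, say $x_k$. The corresponding element $\varphi$ of the dual basis satisfies $x_k^m \cdot \varphi=0$. Thus $x_k^m\theta(\varphi)=0$ in $S$, so $\theta(\varphi)=0$. Hence $\theta=0$, and $\theta'=0$ by surjectivity of contraction.
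\end{proof}

\begin{lem}
\label{lem:lists}
Let $N,N' \in \fam_v$. Then $\End_A(N)=K$, and $\Hom_A(N',N)=0$ whenever $N'$ comes after $N$ in the list.
\end{lem}

\begin{proof}
There is nothing to prove for $v=\bar{2}$, so let $v'$ be the predecessor of $v$. A homomorphism $N' \rightarrow N$ is determined by its component $\theta$ at $v$, since $N'$ is generated by $N'(v)$.

First suppose that $v \neq 0$. Then $\cat(v',v)=S_m$, where $m=r+1$ if $v=r+2$ and $m=1$ otherwise. Restrict the modules in $\fam_v$ to the objects $v$ and $v'$. The list becomes a sequence of pairs $E_p$ with $p$ strictly increasing, then a sequence of pairs $F_p$ with $p$ strictly decreasing and $m \leq p \leq d$, and finally $L(v)$. In $E_p$ and $F_p$, no non-zero element of the first space is annihilated by $S_m$. So $L(v)$ has no non-zero map to an earlier module. The remaining cases follow from Lemma \ref{lem:pairs}.

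Now suppose that $v=0$, and put $n=r+1$, so that $\cat(v',v)=DS_n$. The module $(W_j)_{\preceq 0}$ restricts to the pair $(S_j,DS_{n-j})$. Since $j \leq n$, no non-zero element of $S_j$ is annihilated by $DS_n$, which deals with maps from $L(0)$. A homomorphism $(W_j)_{\preceq 0} \rightarrow (W_k)_{\preceq 0}$ gives linear maps $\theta:S_j \rightarrow S_k$ and $\theta':DS_{n-j} \rightarrow DS_{n-k}$ such that
\begin{equation*}
\theta'(f \cdot \varphi)=\theta(f) \cdot \varphi \qquad (f \in S_j,\ \varphi \in DS_n).
\end{equation*}
Let $\eta:S_{n-k} \rightarrow S_{n-j}$ be the transpose of $\theta'$. Evaluating at a non-zero $g \in S_{n-k}$ and varying $\varphi$ gives $f\eta(g)=\theta(f)g$. So $u=\theta(f)/f$ does not depend on the non-zero polynomial $f$, and $u \in S_{k-j}$ as in the previous proof. Thus $\theta$ is zero for $j>k$ and a scalar for $j=k$.
\end{proof}

Let $\fam$ be the union of the lists. Its members are indecomposable and pairwise non-isomorphic, by Lemma \ref{lem:lists} and because $v$ is the largest object at which a member of $\fam_v$ is non-zero. It contains every $P(v)$, in the list $\fam_v$. It contains $I(i)$ in $\fam_d$ for $i \in H \cup C$, and $I(\bar{b})$ in $\fam_1$ for $b \in B$. So the direct sum $M$ of its members is a generator-cogenerator.

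For $N \in \fam_v$ let $\alpha N=N_{\preceq v'}$, where $v'$ is the predecessor of $v$, and let $\alpha L(\bar{2})=0$. We check the two conditions of Lemma \ref{lem:upper}.

For condition (i) we may assume that $N$ is not simple, as otherwise $\alpha N=0$.
\begin{itemize}
\item If $v \in C$ and $v>r+2$, or if $v=\bar{c}$ with $c \geq 4$, then $\alpha N$ belongs to $\fam_{v'}$ and $\lambda(\alpha N)=\lambda(N)+1$.

\item If $v=r+2$, then $\alpha N$ belongs to $\fam_1$ and $\lambda(\alpha N)=\lambda(N)+r+1$.

\item If $v=1$ and $N=W_j$ with $j \leq r+1$, then $\alpha N$ belongs to $\fam_0$ and $\lambda(\alpha N)=\lambda(N)+1$. For the other non-simple $N \in \fam_1$ we have $\lambda(N) \leq d+1$, and $\alpha N$ is a direct sum of copies of $L(0)$.

\item If $v=0$ and $r \geq 2$, then $\alpha N$ belongs to $\fam_{v'}$ and $\lambda(\alpha N)=\lambda(N)+1$.

\item In the remaining cases $v'=\bar{2}$. Then $\lambda(N) \leq r+2<d+2$, and $\alpha N$ is a direct sum of copies of $L(\bar{2})$.
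\end{itemize}

For condition (ii), let $N' \rightarrow N$ be a non-isomorphism with $N' \in \fam_u$, $N \in \fam_v$ and $\lambda(N') \geq \lambda(N)$. If $u \prec v$ then its image lies in $N_{\preceq u} \subseteq \alpha N$. If $u \succ v$ then it is zero, because $N'$ is generated by $N'(u)$ and $N(u)=0$. If $u=v$ then it is zero by Lemma \ref{lem:lists}.

Lemma \ref{lem:upper} now gives $\gldim \End_A(M) \leq d+2=r+s+3$. This completes the proof of Theorem \ref{thm:main}.

\section{Local and self-injective algebras}

\subsection{Local algebras}

The number of simple $A_{r,s}$-modules grows with $r$ and $s$, but the lower bound survives when all the idempotents are glued together. Inclusions of algebras with the same radical were used to obtain upper bounds for the representation dimension in \cite{ehis}. We keep the notation of the previous section.

\begin{thm}
\label{thm:local}
The local subalgebra $\Lambda=K \cdot 1+J$ of $A=A_{r,s}$ satisfies $\repdim \Lambda \geq r+s+3$. In particular, over any field and for any $\ell \geq 3$ there is a local algebra of Loewy length $\ell$ and representation dimension at least $2\ell-1$.
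\end{thm}

\begin{proof}
The algebras $\Lambda$ and $A$ have the same radical, and so the same Loewy length. We will apply Theorem \ref{thm:lower} to a functor $T'$ with $T'(i)=\Lambda$ for $i \notin B$ and $T'(i)=D\Lambda$ for $i \in B$.

First we define $A$-modules $V_i$ and $U_i$, and $\Lambda$-linear maps
\begin{equation*}
V_i \xrightarrow{\ \sigma_i\ } T'(i) \xrightarrow{\ \pi_i\ } U_i.
\end{equation*}
If $i \notin B$, let $V_i=e_iJ=\rad W_i$ and $U_i=e_iA=W_i$. Let $\sigma_i$ be the inclusion and let $\pi_i(x)=e_ix$. If $i \in B$, write $e=e_{\bar{\imath}}$ and let $V_i=D(Ae)=W_i$ and $U_i=D(Je)=W_i/\soc W_i$. Let $\sigma_i$ be the transpose of the map $\Lambda \rightarrow Ae$, $x \mapsto xe$, and let $\pi_i$ be the transpose of the inclusion $Je \rightarrow \Lambda$. In both cases $\gamma_i=\pi_i\sigma_i$ is the natural $A$-linear map $V_i \hookrightarrow W_i \twoheadrightarrow U_i$.

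Suppose $i<j$ and $f \in S_{j-i}$. The indecomposable modules $W_i$ and $W_j$ are not isomorphic, as their values at $0$ have different dimensions. So $T(f)$ annihilates $\soc W_i$ if $i \in B$, and has image in $\rad W_j$ if $j \notin B$. It therefore induces an $A$-linear map $f_*:U_i \rightarrow V_j$, and these maps satisfy $(gf)_*=g_*\gamma_jf_*$. It follows that $T'(f)=\sigma_jf_*\pi_i$ defines a $K$-linear functor $T':\beil_d \rightarrow \add(\Lambda \oplus D\Lambda)$, where scalar endomorphisms are sent to scalars.

Let $X=X_z$. Since $X$ vanishes on $\bar{B}$, we have $\Hom_A(U_i,X)=\Hom_A(W_i,X)$. So by Lemma \ref{lem:unfold} we can identify $Q_z(i)$ with $\Hom_A(U_i,X)$, with $f$ acting by $\chi \mapsto \chi\gamma_jf_*$. The maps $\chi \mapsto \chi\pi_i$ then form a homomorphism $\iota:Q_z \rightarrow T'^*X$. It remains to show that $\iota$ splits.

For an $A$-module $Y$ and a $\Lambda$-linear map $\psi:Y \rightarrow X$, put
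\begin{equation*}
\psi^\natural(y)=\sum_v \psi(ye_v)e_v.
\end{equation*}
This map commutes with each $e_v$, and for $a \in e_uJe_v$ we have $\psi^\natural(ya)=\psi(ye_u)a=\psi^\natural(y)a$. Thus $\psi^\natural$ is $A$-linear. Moreover $\psi^\natural=\psi$ if $\psi$ is $A$-linear, and $(\psi\xi)^\natural=\psi^\natural\xi$ for any $A$-linear map $\xi$ to $Y$.

Now define $\rho_i:\Hom_\Lambda(T'(i),X) \rightarrow \Hom_A(U_i,X)$ as follows. If $i \notin B$, let $\rho_i(\psi)$ be the homomorphism sending $e_i$ to $\psi(1)e_i$. If $i \in B$, let $\rho_i(\psi)$ be the map induced by $(\psi\sigma_i)^\natural:W_i \rightarrow X$. In both cases the definitions give
\begin{align*}
\rho_i(\psi)\gamma_i& =(\psi\sigma_i)^\natural, & \rho_i(\chi\pi_i)& =\chi^\natural
\end{align*}
for all $\Lambda$-linear maps $\psi:T'(i) \rightarrow X$ and $\chi:U_i \rightarrow X$. For $\psi:T'(j) \rightarrow X$ and $f \in S_{j-i}$ with $i<j$, we obtain
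\begin{equation*}
\rho_i(\psi T'(f))=\rho_i(\psi\sigma_jf_*\pi_i)=(\psi\sigma_j)^\natural f_*=\rho_j(\psi)\gamma_jf_*.
\end{equation*}
So $\rho$ is a homomorphism of $\beil_d$-modules, and $\rho\iota$ is the identity. Theorem \ref{thm:lower} gives $\repdim \Lambda \geq d+2=r+s+3$. For the last statement take $r=s=\ell-2$.
\end{proof}

\subsection{Self-injective algebras}

Every algebra can be recovered from a self-injective algebra whose Loewy length is at most one greater. Comparing Theorem \ref{thm:main} with Auslander's bound shows that the representation dimension can increase substantially along the way.

\begin{cor}
For each $\ell \geq 3$ there is a self-injective algebra $\Theta$ with an idempotent $e$ such that
\begin{align*}
\repdim \Theta& \leq \ell+1, & \repdim e\Theta e& =2\ell-1.
\end{align*}
There is also an algebra $A$ with $\repdim A=2\ell-1$ whose trivial extension $A \ltimes DA$ has representation dimension at most $\ell+1$.
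\end{cor}

\begin{proof}
Let $A=A_{\ell-2,\ell-2}$ and
\begin{equation*}
\Theta=\begin{pmatrix}
A & DA \\
DA & A
\end{pmatrix},
\end{equation*}
where the product of two off-diagonal entries is zero. If $e$ is either diagonal matrix unit then $e\Theta e=A$. Evaluating the off-diagonal entries at $1$ and adding the results defines a Frobenius form on $\Theta$, so $\Theta$ is self-injective. The same is true of $A \ltimes DA$.

We have $J^a(DA)J^b=0$ whenever $a+b \geq \ell$, so both algebras have Loewy length at most $\ell+1$. The result now follows from Example \ref{exam:radical} and Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The local algebras of Theorem \ref{thm:local} are not commutative. For a commutative algebra, the actions of $A$ on $\Hom_A(DA,A)$ through the source and through the target coincide, whereas our construction depends on their being different. We do not know whether \eqref{eq:question} holds for commutative algebras.
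\end{rem}

\end{document}
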